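# A short proof of the systole bound for congruence quaternionic hyperbolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Emery, Kim and Murillo proved that the principal congruence covers of a compact quaternionic hyperbolic $n$-orbifold satisfy $\operatorname{sys}\ge \frac{4}{(n+1)(2n+3)}\log\operatorname{vol}-d$. We prove this with two elementary lemmas. The first takes the norm of a single algebraic integer. The second counts the solutions of $x\cdot y=u$ over a finite ring. In a separate supplement we remove the exceptional primes from the theorem and determine the systole at every level up to a bounded error.

## 1. Introduction

Let $X=\mathbf H^n_{\mathbb H}$, $n\ge1$, with the metric whose minimal sectional curvature is $-1$. Put
$$\delta=(n+1)(2n+3)=\dim \mathrm{Sp}(n,1).$$

Let $k\subset\mathbb R$ be a totally real number field with ring of integers $\mathcal O$. Let $G$ be a $k$-form of $\mathrm{Sp}_{2n+2}$ such that $G(\mathbb R)=\mathrm{Sp}(n,1)$ and $G$ is compact at the other real places. Fix any $k$-embedding $\iota:G\to \mathrm{GL}_r$; its image lies in $\mathrm{SL}_r$. For a nonzero ideal $I\subset\mathcal O$ put
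$$N(I)=|\mathcal O/I|,\qquad G(I)=\{g\in G(k):\iota(g)-1\text{ has entries in }I\}.$$

A lattice $\Gamma\subset \mathrm{Sp}(n,1)$ is *defined over $k$* if it is commensurable with $G(\mathcal O)$ for such a $G$. For $n\ge2$ every lattice is of this kind for some $k$, by Corlette and Gromov–Schoen. The principal congruence subgroups and covers are
$$\Gamma_I=\Gamma\cap G(I),\qquad M_I=\Gamma_I\backslash X.$$
This includes congruence subgroups defined by a non-free $\mathcal O$-lattice in a faithful representation, since adding a trivial summand makes the lattice free.

The systole $\operatorname{sys}(M_I)$ is the length of a shortest closed geodesic, that is, the least translation length $\ell(\gamma)$ of a hyperbolic element $\gamma\in\Gamma_I$.

**Theorem 1** (Emery–Kim–Murillo [EKM, Theorem 1.1]). *Let $\Gamma\backslash X$ be compact and defined over $k$. There are a finite set $S$ of primes of $\mathcal O$ and a constant $d$ such that, for every ideal $I$ prime to $S$,*
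$$\operatorname{sys}(M_I)\ \ge\ \frac{4}{(n+1)(2n+3)}\log\operatorname{vol}(M_I)-d .$$

### Previous work

Buser and Sarnak [BS] proved a bound of this shape for arithmetic surfaces, with constant $4/3$. Katz, Schaps and Vishne [KSV] extended it to all compact arithmetic surfaces and treated dimension three. Murillo [M1] obtained $8/(n(n+1))$ for real hyperbolic manifolds of the first type. Gromov [G] proved a general bound with an unspecified constant, and Lapan, Linowitz and Meyer [LLM] gave explicit, non-optimal constants.

The only proof of Theorem 1 that I know is that of [EKM], to which the surveys [K] and [M2] refer. That paper also gives a matching upper bound for prime ideals and one lattice in each $G$ [EKM, Theorem 6.1].

### What is new

The main contribution is a simpler proof of Theorem 1, given in full in Sections 2 and 3. As in earlier work, we compare both the systole and the index with $N(I)$. Both comparisons are made differently.

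* **Length.** The proof in [EKM] develops the eigenvalue theory of quaternionic matrices, a normal form for hyperbolic elements and a trace–length inequality. It then estimates all diagonal entries and uses the spectral theorem to show that a trace difference is nonzero. We use only the number $h(\gamma e_0-e_0,\gamma e_0-e_0)$, where $h$ is the hermitian form and $e_0$ is one fixed vector. Definiteness makes it nonzero, and the triangle inequality bounds its conjugates.

* **Index.** The proof in [EKM] uses smooth group schemes, hyperspecial parahoric subgroups, strong approximation and the orders of finite groups of Lie type. We count the possible columns of a matrix over $\mathcal O/I$, for composite and prime $I$ at once.

The following supplement is not used in the proof of Theorem 1. I have not found it in the literature.

**Theorem 2.** *Let $\Gamma=G(\mathcal O)$ be cocompact. Uniformly over all nonzero ideals $I$,*
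$$\operatorname{sys}(M_I)=4\log N(I)+O(1),\qquad \log\operatorname{vol}(M_I)=\delta\log N(I)+O(1).$$
*Consequently the constant $4/\delta$ is optimal, and Theorem 1 holds with $S=\varnothing$ for every lattice commensurable with $G(\mathcal O)$.*

### Credit for ideas

Combining a congruence modulo $I^2$ with bounds at the compact places is the method of [BS], [KSV], [M1] and [EKM]. Our congruence is a form of the one for the first diagonal entry in [EKM, Lemma 5.3]. Estimates at a single base point appear for real and complex hyperbolic spaces in [DS, §10.3], following [SX]. Moving a geodesic near the base point by normality and cocompactness is standard; see [GL, §4.1]. Counting columns is the classical way to find the orders of classical groups [A].

## 2. Coordinates

By the classification of classical groups [PR, §2.3], $G$ is the unitary group of a hermitian form $h$ on the right vector space $V=D^{n+1}$ over a totally definite quaternion $k$-algebra $D$. Write
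$$D=k+ki+kj+kij,\qquad i^2=\alpha,\quad j^2=\beta,\quad ij=-ji,$$
with $\alpha,\beta\in\mathcal O$. The norm form of $D$ is
$$\nu(x)=\bar xx=x_0^2-\alpha x_1^2-\beta(x_2^2-\alpha x_3^2).$$

After scaling $h$ and choosing an orthogonal basis $e_0,\dots,e_n$, we have
$$h(v,w)=\sum_{l=0}^n a_l\bar v_lw_l,\qquad a_l\in\mathcal O,\qquad a_0<0<a_1,\dots,a_n .$$
Put $Q(v)=h(v,v)=\sum a_l\nu(v_l)$. This is a $G$-invariant quadratic form in $4n+4$ variables with coefficients in $\mathcal O$. It is definite at every embedding $\sigma\ne\mathrm{id}$ of $k$.

In the cocompact case at least one such $\sigma$ exists. Indeed, for $k=\mathbb Q$ the form $Q$ is isotropic by Meyer's theorem, and the quotient is noncompact by Godement's criterion.

The space $X$ is the set of negative quaternionic lines in $V\otimes_k\mathbb R$, with distance $\rho$ given by
$$\cosh\frac{\rho([v],[w])}{2}=\frac{|h(v,w)|}{\sqrt{Q(v)Q(w)}}. \tag{1}$$
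Let $o=[e_0]$. Set $\Lambda=\mathcal O[i,j]$ and $L=\Lambda^{n+1}$, and define
$$\Delta(I)=\{g\in G(k):(g-1)L\subset IL\},\qquad \Delta=\Delta(\mathcal O).$$
These are the groups $G(I)$ for the embedding given by an $\mathcal O$-basis of $L$. In particular, $\Delta$ is commensurable with $G(\mathcal O)$.

The matrix entries of either embedding generate the coordinate ring of $G$. So the entries of $g-1$ are polynomials over $k$ in the entries of $\iota(g)-1$, and conversely. Taking $g=1$ shows that these polynomials have no constant term. Let the positive integer $b$ be a common denominator of their coefficients. Then, for every $I$,
$$b(g-1)L\subset IL\ \text{ for all } g\in G(I),\qquad\text{and}\qquad \Delta(bI)\subset G(I). \tag{2}$$

## 3. Proof of Theorem 1

**Lemma 1.** *Let $C=4b^2a_0$, and let $\kappa$ be the diameter of $G(\mathcal O)\backslash X$. For every nonzero ideal $I$ and every hyperbolic $\gamma\in G(I)$,*
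$$\ell(\gamma)\ge 4\log N(I)-2\log|N_{k/\mathbb Q}(C)|-2\kappa .$$

*Proof.* The group $G(I)$ is normal in $G(\mathcal O)$. After conjugating $\gamma$, we may therefore assume that its axis passes within distance $\kappa$ of $o$. Then $\rho:=\rho(o,\gamma o)\le\ell(\gamma)+2\kappa$.

The vector $w=b(\gamma e_0-e_0)$ is nonzero, and it lies in $IL$ by (2). Hence
$$t:=Q(w)\in I^2 .$$

At an embedding $\sigma\neq\mathrm{id}$, the function $|\sigma Q|^{1/2}$ is a Euclidean norm, and $e_0$ and $\gamma e_0$ both have length $|\sigma a_0|^{1/2}$. By the triangle inequality,
$$0<|\sigma t|\le|\sigma C|.$$
In particular $t\ne0$. At the identity embedding, (1) gives
$$|t|=2b^2\,\bigl|a_0-\operatorname{Re}h(e_0,\gamma e_0)\bigr|\le 2b^2|a_0|\bigl(1+\cosh(\rho/2)\bigr)\le |C|\,e^{\rho/2}.$$

Multiplying over all embeddings, we obtain
$$N(I)^2\le|N_{k/\mathbb Q}(t)|\le|N_{k/\mathbb Q}(C)|\;e^{\ell(\gamma)/2+\kappa}.$$
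Take logarithms. ∎

**Lemma 2.** *If $I$ is prime to $2\alpha\beta a_0\cdots a_n$, then $[\Delta:\Delta(I)]\le N(I)^\delta$.*

*Proof.* Let $R=\mathcal O/I$. For $1\le m\le n+1$ let $L_m=e_0\Lambda+\dots+e_{m-1}\Lambda$.

*Step 1: on $L_m/IL_m$, the form $Q$ is a dot product.* The equation $\xi^2-\alpha\eta^2=\beta$ has a solution in $R$. Indeed, in a residue field of odd order $q$, the sets $\{\xi^2\}$ and $\{\beta+\alpha\eta^2\}$ each have $(q+1)/2$ elements, so they meet. The solution found is not $(0,0)$, so Hensel's lemma and the Chinese remainder theorem give a solution in $R$.

The substitution $y_0=\xi x_2+\alpha\eta x_3$, $y_1=\eta x_2+\xi x_3$ has unit determinant $\beta$, and it gives
$$\nu=(x_0-y_0)(x_0+y_0)+\alpha(y_1-x_1)(y_1+x_1).$$
Take the four linear factors as coordinates on each $e_l\Lambda/e_lI\Lambda$, and absorb the units $\alpha$ and $a_l$. Then $Q$ on $L_m/IL_m$ becomes the form $x\cdot y$ on $R^{2m}\times R^{2m}$.

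*Step 2: for a unit $u$, the equation $x\cdot y=u$ has at most $|R|^{4m-1}$ solutions.* There are $|R|^{2m}$ choices of $x$. If a given $x$ admits a solution, then the linear map $y\mapsto x\cdot y$ is onto $R$. So this $x$ admits exactly $|R|^{2m-1}$ solutions.

*Step 3: count columns.* Let $\Delta_m\subset\Delta$ be the subgroup fixing $e_m,\dots,e_n$ modulo $IL$. Thus $\Delta_{n+1}=\Delta$ and $\Delta_0=\Delta(I)$. For $\gamma\in\Delta_m$ and $l\ge m\ge1$,
$$a_l\,(\gamma e_{m-1})_l=h(e_l,\gamma e_{m-1})\equiv h(\gamma e_l,\gamma e_{m-1})=0 \pmod{I\Lambda}.$$
So the $\Delta_m$-orbit of $e_{m-1}$ in $L/IL$ lies in $L_m/IL_m$. It consists of solutions of $Q=a_{m-1}$, and the stabilizer is $\Delta_{m-1}$. By Steps 1 and 2,
$$[\Delta_m:\Delta_{m-1}]\le N(I)^{4m-1}.$$
Finally, $\sum_{m=1}^{n+1}(4m-1)=\delta$. ∎

**Proof of Theorem 1.** Let $S$ be the set of primes dividing $2b\alpha\beta a_0\cdots a_n$, and let $I$ be prime to $S$. The lattice $\Gamma'=\Gamma\cap\Delta(b\mathcal O)$ does not depend on $I$. Since $b$ and $I$ are coprime, (2) gives
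$$\Gamma'\cap\Delta(I)=\Gamma\cap\Delta(bI)\subset\Gamma_I .$$
By Lemma 2,
$$\operatorname{vol}(M_I)\le[\Delta:\Delta(I)]\operatorname{vol}(\Gamma'\backslash X)\le N(I)^\delta\operatorname{vol}(\Gamma'\backslash X).$$
Since $\Gamma_I\subset G(I)$, Lemma 1 now gives the theorem, with
$$d=2\log|N_{k/\mathbb Q}(C)|+2\kappa+\frac4\delta\log\operatorname{vol}(\Gamma'\backslash X). \qquad ∎$$

## 4. Supplement: proof of Theorem 2

Implied constants are independent of the ideal, and a subscript $\mathfrak p$ denotes completion. In this section only, we use the following classical facts.

* **(F1)** Strong approximation: $G(k)$ is dense in the finite adelic group $G(\mathbb A_f)$ [PR, Theorem 7.12].
* **(F2)** Every totally positive element of $k$ lies in $\nu(D)$. A maximal order $\Lambda'$ of $D$ satisfies $\nu(\Lambda'_{\mathfrak p})=\mathcal O_{\mathfrak p}$ for all $\mathfrak p$. For $\mathfrak p\nmid2\alpha\beta$ we have $\Lambda_{\mathfrak p}\cong M_2(\mathcal O_{\mathfrak p})$. See [V, Chapters 13–15].
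* **(F3)** The group $\mathrm{Sp}_{2n+2}(\mathbb F_q)$ is generated by transvections and has order $q^\delta\prod_{m=1}^{n+1}(1-q^{-2m})$ [A, Chapter III].

Put $A=M_{n+1}(\Lambda)$, and for $s\ge0$ put
$$K_{\mathfrak p}(s)=G(k_{\mathfrak p})\cap(1+\mathfrak p^sA_{\mathfrak p}).$$
For $J=\prod\mathfrak p^{s_{\mathfrak p}}$, the group $K(J)=\prod K_{\mathfrak p}(s_{\mathfrak p})$ is open in $G(\mathbb A_f)$, and $G(k)\cap K(J)=\Delta(J)$.

### 4.1. The volume

By (2), we have $\Delta(bI)\subset G(I)$ and $G(bI)\subset\Delta(I)$. Also $[G(I):G(bI)]\le N(b\mathcal O)^{r^2}$, and the kernel of the action on $X$ is $\{\pm1\}$. It therefore suffices to show that $[\Delta:\Delta(J)]\asymp N(J)^\delta$ for all nonzero $J$. By (F1),
$$[\Delta:\Delta(J)]=\prod_{\mathfrak p\mid J}[K_{\mathfrak p}(0):K_{\mathfrak p}(s_{\mathfrak p})]. \tag{3}$$

Let $q=N(\mathfrak p)$ and $s>\operatorname{ord}_{\mathfrak p}(2)$. The Cayley map $c(Y)=(1+Y/2)(1-Y/2)^{-1}$ is a bijection from $\mathfrak p^sA_{\mathfrak p}$ to $1+\mathfrak p^sA_{\mathfrak p}$, with inverse $g\mapsto2(g-1)(g+1)^{-1}$. The identity
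$$c(Y)-c(Z)=(1-Y/2)^{-1}(Y-Z)(1-Z/2)^{-1}$$
shows that it induces a bijection modulo $\mathfrak p^{s+1}$.

Moreover, $c(Y)$ preserves $h$ exactly when $h(Yv,w)+h(v,Yw)=0$ for all $v,w$. Such $Y$ form a $k_{\mathfrak p}$-space of dimension $3(n+1)+4\binom{n+1}2=\delta$. Hence
$$[K_{\mathfrak p}(s):K_{\mathfrak p}(s+1)]=q^\delta\qquad\text{for } s>\operatorname{ord}_{\mathfrak p}(2). \tag{4}$$

Now suppose $\mathfrak p\nmid2\alpha\beta a_0\cdots a_n$. Under $\Lambda_{\mathfrak p}\cong M_2(\mathcal O_{\mathfrak p})$, quaternion conjugation becomes $x\mapsto\omega^{-1}x^{T}\omega$, where $\omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. So $K_{\mathfrak p}(0)$ is the symplectic group of the unimodular alternating form $\operatorname{diag}(a_0\omega,\dots,a_n\omega)$. Transvections lift from the residue field, so (F3) gives
$$[K_{\mathfrak p}(0):K_{\mathfrak p}(1)]=q^\delta\prod_{m=1}^{n+1}(1-q^{-2m}). \tag{5}$$

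Formulas (4) and (5) cover all but finitely many pairs $(\mathfrak p,s)$. The product of the factors $\prod_m(1-q^{-2m})$ over any set of primes lies between $\prod_{m=1}^{n+1}\zeta_k(2m)^{-1}$ and $1$. Thus (3) gives $[\Delta:\Delta(J)]\asymp N(J)^\delta$.

### 4.2. The systole

Lemma 1 gives the lower bound. For the upper bound, put $J=bI$. By (2), it suffices to find a hyperbolic $\gamma\in\Delta(J)$ with $\ell(\gamma)\le4\log N(J)+O(1)$.

*Choice of a diagonal entry.* Every nonzero ideal $\mathfrak a\subset\mathcal O$ contains an element $y$ with
$$0<y\ll N(\mathfrak a),\qquad -1<\sigma y<0\quad\text{for all }\sigma\ne\mathrm{id}.$$
To see this, fix an ideal in each of the finitely many narrow ideal classes, and in it an element with these signs. Scaling by a totally positive number gives $y\in\mathfrak a$ with the same signs and $|N_{k/\mathbb Q}(y)|\ll N(\mathfrak a)$. By Dirichlet's unit theorem, we can multiply $y$ by the square of a unit so that $\varepsilon\le|\sigma y|<1$ for all $\sigma\neq\mathrm{id}$, where $\varepsilon>0$ depends only on $k$. Then $y\ll N(\mathfrak a)$.

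Apply this to $\mathfrak a=a_0a_1f^2J^2$, where $f$ is a positive integer with $f\Lambda'\subset\Lambda$ for a fixed maximal order $\Lambda'$. Put
$$x=1+y,\qquad \tau=\frac{1-x^2}{a_0a_1}.$$
Then $1<x\ll N(J)^2$ and $\tau\in f^2J^2$. Both $1-x^2$ and $a_0a_1$ are negative at the identity embedding and positive at the others. So $\tau$ is totally positive, and by (F2) we have $\tau=\nu(z)$ for some $z\in D$.

*A short rational element.* Since $x^2+a_0a_1\nu(z)=1$, the matrix
$$g(z)=\begin{pmatrix}x&a_1\bar z\\-a_0z&x\end{pmatrix}\oplus 1_{n-1}$$
has orthogonal columns with $Q$-values $a_0,\dots,a_n$. It therefore lies in $G(k)$. By (1),
$$\rho(o,g(z)o)=2\operatorname{arccosh}x\le4\log N(J)+O(1). \tag{6}$$
The displayed block $B$ satisfies $(B-x)^2=x^2-1$. As a real linear map it thus has an eigenvalue $x\pm\sqrt{x^2-1}$, whose modulus is not $1$. So $g(z)$ lies in no compact subgroup and fixes no point of $X$.

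*Conjugating into $\Delta(J)$.* The ideal $J\mathcal O_{\mathfrak p}$ is principal and $\tau\in f^2J^2$. Hence (F2) provides, for each $\mathfrak p$, an element $z_{\mathfrak p}\in J\Lambda_{\mathfrak p}$ with $\nu(z_{\mathfrak p})=\tau$. For all but finitely many $\mathfrak p$ we may and do take $z_{\mathfrak p}=z$. The matrices
$$u_{\mathfrak p}=\operatorname{diag}(1,z_{\mathfrak p}z^{-1},1,\dots,1)$$
define an element of $G(\mathbb A_f)$, and
$$u_{\mathfrak p}\,g(z)\,u_{\mathfrak p}^{-1}=g(z_{\mathfrak p})\in1+JA_{\mathfrak p}.$$

So the open set $\{u\in G(\mathbb A_f):u\,g(z)\,u^{-1}\in K(J)\}$ is nonempty. By (F1) it contains some $u\in G(k)$, and then $\gamma=u\,g(z)\,u^{-1}$ lies in $\Delta(J)$. This element of a cocompact lattice fixes no point of $X$, so it is hyperbolic. By (6),
$$\ell(\gamma)=\ell(g(z))\le4\log N(J)+O(1).$$

### 4.3. Conclusion

For $\Gamma=G(\mathcal O)$, the two estimates give
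$$\operatorname{sys}(M_I)=\frac4\delta\log\operatorname{vol}(M_I)+O(1)$$
for all nonzero $I$, so the constant is optimal. For a general commensurable $\Gamma$, the group $\Gamma_I$ is a subgroup of $G(I)$ of index at most $[G(\mathcal O):\Gamma\cap G(\mathcal O)]$. Passing to it does not decrease the systole, and it multiplies the volume by a bounded factor. Hence Theorem 1 holds with $S=\varnothing$. ∎
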